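\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\LARGE\bf Constraints on the maximal number of dark degrees of freedom\\ from the spin-down of an old, accreting black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Black hole lifetimes limit the number of massless dark degrees of freedom to $N<2.5\times10^{60}$, but only if the holes were not born much heavier than they are observed to be. We obtain a constraint that needs no assumption on the birth mass. Hawking emission drives a rapidly rotating hole away from extremality, and we derive a sharp upper limit on the age of such a hole that holds for any birth mass, any birth spin, and any accretion history of bounded total mass. For V404 Cygni, which is dated by a third star, the measured spin $a>0.92$ and thin-disk accretion give $N<1.2\times10^{60}$, $6.5\times10^{59}$, $2.3\times10^{59}$ and $3.8\times10^{58}$ for spin 0, 1/2, 1 and 2. The first limit also holds for any mixture of these spins. The results improve on earlier black hole limits that are independent of the birth mass by eight or more orders of magnitude, and on torsion-balance limits by nearly two. If the lifetime constraint is also imposed, any mixture obeys $N<2.4\times10^{59}$.}
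\end{abstract}

\section{Introduction}

A dark sector that couples to the Standard Model only through gravity can contain a very large number $N$ of degrees of freedom. Requiring gravity to remain a weakly coupled local field theory up to the TeV scale gives the species bound $N\lesssim10^{32}$ \cite{Dvali,CHL}. No experiment has tested gravity at that scale, however. Following Ewasiuk and Profumo \cite{EP}, we set this requirement aside and ask what observations alone exclude.

For massless fields, the strongest answer so far comes from Hawking evaporation \cite{Hawking}, which shortens the life of a black hole (BH) in proportion to $1/N$. The argument was used to constrain braneworld models in Refs.~\cite{Emparan,Psaltis,Gnedin} and large dark sectors in Refs.~\cite{DDM,EP}. Ref.~\cite{EP} requires the $4.8\,M_\odot$ component of GW190924\_021846 to have a lifetime longer than $11.6$ Gyr, and finds
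\begin{equation}\label{eq:old}
N<5\times10^{58}\ \ (\text{spin }0),\qquad N<2.5\times10^{60}\ \ (\text{spin }2).
\end{equation}
Spin-2 fields are the hardest for a slowly rotating BH to emit, so the second number is the current limit for a sector of unknown composition.

As Ref.~\cite{EP} points out, Eq.~(\ref{eq:old}) fails if the BH was born heavier and has evaporated down to its observed mass. The best BH constraint found there without a birth-mass assumption is $N<10^{68}$. Laboratory constraints have no such loophole. Monojet searches give $N\lesssim{\rm few}\times10^{62}$ \cite{EP}. A later analysis of torsion-balance data gives $1.1\times10^{62}$ real scalars, $1.8\times10^{61}$ Dirac fermions, or $9.0\times10^{60}$ vectors \cite{EP25}.

Here we use the spin of a BH in place of its mass. The birth mass can be arbitrarily large, but the spin parameter $a=J/M^2$ can never have exceeded unity. Evolved backwards in time, a rapidly rotating, evaporating BH reaches $a=1$ after a finite interval, and it cannot be older than that. In addition, rapid rotation strongly enhances the emission of high-spin particles \cite{Page}, which are those least constrained by Eq.~(\ref{eq:old}).

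The idea of using spins is due to Emparan, Garc\'ia-Bellido and Kaloper \cite{Emparan}. They noted that an isolated BH falls below $a=0.9$ in a small fraction of its lifetime, and suggested that spin measurements could improve the limit on the number of fields. Similar reasoning underlies superradiance constraints on ultralight bosons \cite{AD}. Ref.~\cite{EP} considered spin-down briefly, with constant emission coefficients, and found no gain; Kerr evaporation into large dark sectors was studied further in Ref.~\cite{EPKerr}. The obstacle to a quantitative limit is that spins are measured in X-ray binaries, where accretion with an unknown history can restore the angular momentum that evaporation removes. Our main result is an inequality that covers all such histories at once. We apply it to V404 Cygni, whose age has recently been measured independently of its accretion history \cite{Burdge}.

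In sec.~\ref{sec:spin} we derive the maximal age of a spinning, accreting BH and convert it into a limit on $N$. In sec.~\ref{sec:v404} we apply this limit to V404 Cygni, combine it with the lifetime constraint, and examine its caveats. Sec.~\ref{sec:concl} contains our conclusions. We set $G=c=\hbar=1$ throughout.

\section{Constraints from the spin of old stellar-mass black holes}\label{sec:spin}

\subsection{Spin-down by evaporation}

We consider free massless fields, with $N_s$ degrees of freedom of spin $s=0,\frac12,1,2$ and $N=\sum_sN_s$. A real scalar has $d_0=1$ degree of freedom, and every other field has $d_s=2$. As in Ref.~\cite{EP}, spin-2 fields are treated as test fields. A single field removes mass and angular momentum from a Kerr BH at the rates \cite{Page}
\begin{equation}
\dot M=-\frac{f_s(a)}{M^2},\qquad \dot J=-\frac{a\,g_s(a)}{M}.
\end{equation}
Table~\ref{tab:page} lists the published values of $f_s$ and $g_s$. We define
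\begin{equation}
\begin{gathered}
h_s=\frac{a\,(g_s-2f_s)}{d_s},\\
F=\sum_s\frac{N_sf_s}{d_s},\qquad H=\sum_sN_sh_s .
\end{gathered}
\end{equation}

Suppose that the BH also accretes energy at an arbitrary rate $\dot E\ge0$, and that each unit of this energy carries an angular momentum $\ell M$ along the spin axis. Then
\begin{equation}\label{eq:evol}
\dot M=-\frac{F}{M^2}+\dot E,\qquad
\dot a=-\frac{H}{M^3}+(\ell-2a)\frac{\dot E}{M}.
\end{equation}
For scalars $h_0$ changes sign at $a\simeq0.555$ \cite{TCH}. We work at $a\ge0.7$, where every $h_s$ is positive and increasing (Table~\ref{tab:derived}).

\begin{table*}[t]
\centering
\caption{Emission coefficients per field, in units of $10^{-4}$, from Ref.~\cite{TCH} ($s=0$) and Ref.~\cite{Page} ($s>0$).}
\label{tab:page}
\begin{tabular}{c|cc|cc|cc|cc}
\hline
$a$ & $f_0$ & $g_0$ & $f_{1/2}$ & $g_{1/2}$ & $f_1$ & $g_1$ & $f_2$ & $g_2$\\
\hline
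0.01 & 0.7429 & 0.8867 & 0.8185 & 6.161 & 0.3366 & 4.795 & 0.03845 & 1.064\\
0.7 & 0.7119 & 1.803 & 1.804 & 7.457 & 2.450 & 12.45 & 3.909 & 23.22\\
0.8 & 0.7969 & 2.306 & 2.284 & 8.366 & 4.014 & 17.06 & 11.04 & 52.86\\
0.9 & 1.024 & 3.166 & 3.195 & 10.34 & 7.520 & 26.36 & 41.07 & 154.4\\
0.96 & 1.551 & 4.515 & 4.567 & 13.43 & 13.13 & 39.76 & 130.5 & 405.7\\
0.99 & 2.283 & 6.160 & 6.708 & 18.10 & 21.51 & 58.29 & 357.8 & 955.5\\
0.999 & 2.625 & 6.905 & 9.253 & 23.40 & 30.57 & 77.23 & 725.1 & 1753\\
\hline
\end{tabular}
\end{table*}

\subsection{Spin-up by accretion}

The only property of the accretion flow that we need is an upper limit
\begin{equation}\label{eq:sigma}
\ell-2a\le\sigma(a).
\end{equation}
It is convenient to introduce the decreasing function $z(a)$ defined by
\begin{equation}\label{eq:z}
\sigma\,z'=-z,\qquad z(1)=1 .
\end{equation}
By Eqs.~(\ref{eq:evol})--(\ref{eq:z}), accretion alone can never decrease the product $Mz$. We use two standard limits.

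For a {\it thin disk}, matter falls in from the innermost stable circular orbit. Bardeen's solution \cite{Bardeen} gives $z=\sqrt{r_{\rm ISCO}/M}$ and, with $S=\sqrt{3z^2-2}$,
\begin{equation}\label{eq:thin}
a=\frac{z(4-S)}{3},\qquad \sigma=\frac{2z(S-1)^2}{3S}.
\end{equation}
The BH gains an energy $\epsilon=S/(\sqrt3\,z)$ per unit of accreted rest mass.

For a {\it thick disk}, the inner edge can move in as far as the marginally bound orbit, where $\epsilon=1$. This is the most efficient way for bound matter to spin up the hole. With $w=\sqrt{1-a}$, one has \cite{AL}
\begin{equation}\label{eq:thick}
\ell=2(1+w),\qquad z=1+w,\qquad \sigma=2w(1+w).
\end{equation}

In both cases $z^3/\sigma$ increases with $a$ for $a\ge0.3$. For the thick disk it equals $(1+w)^2/(2w)$, which decreases with $w$ for $w<1$. For the thin disk it equals $S(S^2+2)/[2(S-1)^2]$. The derivative of this expression with respect to $S$ has the sign of $S^3-3S^2-2S-2$, which is negative for $1<S\le3.6$, a range that includes all $a\ge0.3$.

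\subsection{The maximal age of a spinning black hole}\label{sec:age}

Consider a BH with mass $M_0$ and spin $a_0$ at the present time $t_0$. Suppose that it has existed for at least a time $\tau$, and that during the last interval of length $\tau$ it has accreted a total energy of at most $\Delta<M_0$. Define $\mu_1$ and $a_1$ by
\begin{equation}\label{eq:a1}
\mu_1=M_0-\Delta,\qquad z(a_1)=\frac{M_0}{\mu_1}\,z(a_0).
\end{equation}
These are the mass and spin obtained by undoing the largest allowed amount of accretion. Assume that $a_1\ge0.3$ and that, for $a_1\le a<1$:
\begin{enumerate}
\item $H$ is positive and non-decreasing;
\item $F/H\le R$, for some function $R(a)$ such that $R\sigma/z$ is non-increasing.
\end{enumerate}
We show that every subextremal solution of Eqs.~(\ref{eq:evol}) and (\ref{eq:sigma}) then obeys
\begin{equation}\label{eq:main}
\boxed{\ \tau\le\mu_1^3\int_{a_1}^1\frac{da}{H(a)}\exp\left[3\int_{a_1}^aR(a')\,da'\right]\ }
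\end{equation}
for any initial mass, any initial spin, and any accretion rate $\dot E(t)$.

The difficulty is that neither $M$ nor $a$ is monotonic in time. We therefore replace them by two variables that are. For $t_0-\tau\le t\le t_0$, let
\begin{equation}
U(t)=\Delta-\int_t^{t_0}\dot E\,dt'\ge0,
\end{equation}
and set
\begin{equation}
\mu=M-U,\qquad \zeta=\frac{Mz(a)}{\mu}.
\end{equation}
At $t_0$ these take the values $\mu_1$ and $z(a_1)$. Since $\dot U=\dot E$, accretion drops out of the evolution of $\mu$:
\begin{equation}\label{eq:mudot}
\dot\mu=-F/M^2\le0 .
\end{equation}
Hence $0<\mu_1\le\mu\le M$, which implies $\zeta\ge z(a)\ge1$.

Next, define $v=zH/\sigma=-z'H$. Eq.~(\ref{eq:evol}) gives
\begin{equation}
\frac{d(Mz)}{dt}=\frac{v-zF}{M^2}+\dot E\left[z+z'(\ell-2a)\right].
\end{equation}
The bracket is non-negative by Eqs.~(\ref{eq:sigma}) and (\ref{eq:z}). Together with Eq.~(\ref{eq:mudot}), this yields
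\begin{equation}\label{eq:zetadot}
\dot\zeta=\frac1\mu\left[\frac{d(Mz)}{dt}-\zeta\dot\mu\right]
\ge\frac{v+(\zeta-z)F}{\mu M^2}\ge\frac{v(a)}{\mu M^2}.
\end{equation}

Now follow the solution backwards from $t_0$. As long as $H>0$, $\zeta$ strictly decreases, so that $z(a)\le\zeta<z(a_1)$ and $a>a_1$. But $a>a_1$ in turn guarantees $H>0$. By continuity, the spin therefore stays above $a_1$ over the whole interval, and $\zeta$ is strictly monotonic. We can thus use as a clock the quantity $\bar a(t)$ defined by $z(\bar a)=\zeta$. It satisfies
\begin{equation}\label{eq:abar}
a_1\le\bar a\le a<1,\qquad d\zeta=-\frac{z(\bar a)}{\sigma(\bar a)}\,d\bar a .
\end{equation}

We first bound the mass. Eqs.~(\ref{eq:mudot}) and (\ref{eq:zetadot}) and assumption 2) give
\begin{equation}\label{eq:massstep}
-\frac{d\ln\mu}{d\zeta}\le\frac{F(a)}{v(a)}\le\frac{R\sigma}{z}\bigg|_a\le\frac{R\sigma}{z}\bigg|_{\bar a}.
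\end{equation}
By Eq.~(\ref{eq:abar}) this reads $d\ln\mu/d\bar a\le R(\bar a)$, so that
\begin{equation}\label{eq:mubound}
\mu\le\mu_1\exp\int_{a_1}^{\bar a}R\,da' .
\end{equation}

We then bound the time. The function $z^2v=(z^3/\sigma)H$ is non-decreasing in $a$, by assumption 1) and the previous subsection. Substituting $M=\mu\zeta/z(a)$ in Eq.~(\ref{eq:zetadot}), we find
\begin{equation}
\frac{dt}{d\zeta}\le\frac{\mu^3\zeta^2}{z(a)^2v(a)}\le\frac{\mu^3\zeta^2}{z(\bar a)^2v(\bar a)}=\frac{\mu^3}{v(\bar a)} ,
\end{equation}
or $|dt/d\bar a|\le\mu^3/H(\bar a)$. Inserting Eq.~(\ref{eq:mubound}) and integrating over $a_1\le\bar a<1$ proves Eq.~(\ref{eq:main}).

The bound is sharp whenever $R=F/H$ satisfies assumption 2). Equality is then approached by a BH that starts arbitrarily close to extremality, evaporates down to $(\mu_1,a_1)$, and accretes all of $\Delta$ at the last moment with the largest allowed $\ell$.

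The derivation also allows for additional spin-down processes that add terms $\delta F,\delta H\ge0$ to Eq.~(\ref{eq:evol}) with $\delta F\le R\,\delta H$. Such terms increase the right side of Eq.~(\ref{eq:zetadot}) and leave the final bound in Eq.~(\ref{eq:massstep}) unchanged. A Blandford--Znajek jet \cite{BZ} is an example. If its field lines rotate at an angular velocity $\Omega_F$ of at most half that of the horizon, then $M\Omega_F\le1/4$ and
\begin{equation}
\frac{\delta F}{\delta H}=\frac{M\Omega_F}{1-2aM\Omega_F}\le\frac12 .
\end{equation}
This is smaller than the function $R$ used below.

\subsection{Constraints on dark sectors of arbitrary composition}

For any mixture of spins we can take
\begin{equation}
R(a)=\max_s\frac{f_s}{d_sh_s}.
\end{equation}
Table~\ref{tab:derived} shows that assumptions 1) and 2) then hold at every tabulated spin $a\ge0.7$, for both disk models. We take the emission coefficients to interpolate smoothly between these points. Define
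\begin{equation}\label{eq:I}
I_s(a_1)=\int_{a_1}^1\frac{p(a)\,da}{h_s(a)},\qquad p(a)=e^{3\int_{a_1}^aR\,da'} .
\end{equation}

To separate the contributions of the different spins, let $X=\sum_sN_s/I_s$ and $\theta_s=N_s/(I_sX)$, so that $\sum_s\theta_s=1$. The Cauchy--Schwarz inequality gives $1/H\le\sum_s\theta_s^2/(N_sh_s)$, where the sum runs over the spins that are present. Therefore
\begin{equation}
\int_{a_1}^1\frac{p\,da}{H}\le\sum_s\frac{\theta_s^2I_s}{N_s}=\frac1X .
\end{equation}
Eq.~(\ref{eq:main}) becomes $\tau\le\mu_1^3/X$, which is a linear constraint on the field content:
\begin{equation}\label{eq:linear}
\sum_s\frac{N_s}{N_s^{\max}}\le1,\qquad N_s^{\max}=\frac{\mu_1^3I_s(a_1)}{\tau}.
\end{equation}
With $M_\odot=9.136\times10^{37}$ and $1\,{\rm Gyr}=5.854\times10^{59}$ in Planck units,
\begin{equation}\label{eq:units}
N_s^{\max}=1.303\times10^{54}\;I_s(a_1)\left(\frac{\mu_1}{M_\odot}\right)^3\frac{\rm Gyr}{\tau}.
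\end{equation}
Since $I_s$ decreases with $a_1$, a lower limit on the measured spin suffices.

\begin{table*}[t]
\centering
\caption{Quantities derived from Table~\ref{tab:page}. The $h_s$ are per degree of freedom, in units of $10^{-4}$. The integrals $I_s$ are evaluated with $a_1$ equal to the spin in the first column.}
\label{tab:derived}
\begin{tabular}{c|cccc|c|ccc|c|cccc}
\hline
 & & & & & & \multicolumn{3}{c|}{thin disk} & thick disk & & & &\\
$a$ & $h_0$ & $h_{1/2}$ & $h_1$ & $h_2$ & $R$ & $z$ & $\sigma$ & $R\sigma/z$ & $R\sigma/z$ & $I_0$ & $I_{1/2}$ & $I_1$ & $I_2$\\
\hline
0.7 & 0.2654 & 1.347 & 2.643 & 5.391 & 2.68 & 1.842 & 1.485 & 2.16 & 2.94 & 8870 & 3870 & 1460 & 336\\
0.8 & 0.5698 & 1.519 & 3.613 & 12.31 & 1.40 & 1.705 & 1.112 & 0.91 & 1.25 & 2910 & 1570 & 550 & 91.3\\
0.9 & 1.006 & 1.778 & 5.094 & 32.52 & 1.02 & 1.523 & 0.687 & 0.46 & 0.64 & 918 & 582 & 189 & 19.9\\
0.96 & 1.356 & 2.062 & 6.480 & 69.46 & 1.14 & 1.358 & 0.372 & 0.31 & 0.46 & 289 & 194 & 60.3 & 4.44\\
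0.99 & 1.578 & 2.319 & 7.559 & 118.8 & 1.51 & 1.206 & 0.151 & 0.19 & 0.30 & 63.6 & 43.1 & 13.2 & 0.76\\
0.999 & 1.653 & 2.445 & 8.037 & 151.2 & 2.40 & 1.087 & 0.034 & 0.08 & 0.15 & 6.0 & 4.1 & 1.2 & 0.07\\
\hline
\end{tabular}
\end{table*}

We evaluate both integrals in Eq.~(\ref{eq:I}) with the trapezoidal rule on the tabulated spins, holding the integrand constant above $a=0.999$. For $a_1=0.8$, the values of $p$ at $a=0.8$, $0.9$, $0.96$, $0.99$ and $0.999$ are $1$, $1.437$, $1.746$, $1.967$ and $2.074$, and
\begin{equation}\label{eq:quad}
\begin{split}
I_s(0.8)={}&\frac{0.0500}{h_s(0.8)}+\frac{0.1150}{h_s(0.9)}+\frac{0.0786}{h_s(0.96)}\\
&+\frac{0.0384}{h_s(0.99)}+\frac{0.0114}{h_s(0.999)} .
\end{split}
\end{equation}
The coarseness of the grid does not affect our conclusions. Even taking the least favorable endpoint value of $R$, $p$ and $h_s$ on every interval would raise $I_s(0.8)$ by a factor between $1.3$ and $1.9$ only.

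The advantage of rotation is clear from these numbers. The lifetime of a Schwarzschild BH emitting one spin-2 degree of freedom is $1.7\times10^5M^3$. The corresponding time in Eq.~(\ref{eq:main}) is $91\,\mu_1^3$ for $a_1=0.8$.

\section{Constraints from V404 Cygni}\label{sec:v404}

\subsection{Mass, spin, age and accreted mass}

V404 Cygni contains a BH of mass $9.0^{+0.2}_{-0.6}\,M_\odot$ \cite{Khargharia}, which accretes from an evolved donor of mass $0.54\pm0.05\,M_\odot$ \cite{Khargharia,FM}. X-ray reflection spectroscopy gives $a_0>0.92$ at 99\% statistical confidence \cite{Walton}, and a later reanalysis finds a consistent spin \cite{Draghis}. The binary also has a wide tertiary companion, whose position on stellar isochrones dates the system to 3--5 Gyr \cite{Burdge}. We adopt the lower end of this range. The lifetime of the BH's massive progenitor is negligible in comparison.

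The age also limits the recent accretion, without any model of the orbital evolution. A star that stays above $1.9\,M_\odot$ leaves the main sequence by an age of about $1.5$ Gyr \cite{MIST}. The stripped-giant phase in which the donor is now observed lasts less than about $1$ Gyr \cite{King}. For the donor to be in this phase at an age of at least $3$ Gyr, its mass must have been below $1.9\,M_\odot$ by the age of $1.5$ Gyr, whatever its initial value. During the last
\begin{equation}
\tau=1.5\ {\rm Gyr},
\end{equation}
it can therefore have lost at most $1.9-0.54=1.36\,M_\odot$. We let all of this mass reach the BH. This is conservative, since there is evidence that mass transfer in this system is not conservative \cite{ZZ}.

A thin disk has $\epsilon\le0.878$ for $a\ge0.8$, so we take $\Delta=1.2\,M_\odot$. With $z(0.92)=1.476$, Eq.~(\ref{eq:a1}) gives
\begin{equation}
\mu_1=7.8\,M_\odot,\qquad z(a_1)=1.704,\qquad a_1>0.80 .
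\end{equation}
Our use of $a\ge0.8$ to bound $\epsilon$ is not circular. Apply the argument following Eq.~(\ref{eq:zetadot}) to the longest recent interval on which $a\ge0.8$. It shows that $a\ge a_1>0.8$ at the start of that interval, so the interval covers the full $1.5$ Gyr.

\subsection{Constraints on the number of dark degrees of freedom}

Inserting these values in Eqs.~(\ref{eq:linear}) and (\ref{eq:units}), we obtain
\begin{equation}\label{eq:result}
\begin{split}
&\frac{N_0}{1.2\times10^{60}}+\frac{N_{1/2}}{6.5\times10^{59}}\\
&\qquad+\frac{N_1}{2.3\times10^{59}}+\frac{N_2}{3.8\times10^{58}}\le1 .
\end{split}
\end{equation}
In particular, any mixture of these spins obeys
\begin{equation}\label{eq:total}
N\le1.2\times10^{60},
\end{equation}
with no assumption on the birth mass or birth spin of the BH.

The loophole of Ref.~\cite{EP} is closed by Eq.~(\ref{eq:mubound}). Whatever the value of $N$, that equation allows the BH to have lost at most $7.8\,(e^{0.25}-1)\,M_\odot\simeq2.2\,M_\odot$ to evaporation during the last $1.5$ Gyr. A larger loss would have left it spinning more slowly than is observed.

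Table~\ref{tab:results} compares Eq.~(\ref{eq:result}) with earlier limits. It is stronger than the torsion-balance limits of Ref.~\cite{EP25} by factors of 80 to 110. (Other determinations of the loop correction to Newton's law \cite{DL} would tighten those limits by a factor of a few, which does not change the ordering.) For spin 2, it is stronger than Eq.~(\ref{eq:old}) by a factor of about 65, although it does not share that limit's birth-mass assumption.

\begin{table*}[t]
\centering
\caption{Upper limits on the number of massless degrees of freedom. The variations change one input at a time. Between tabulated spins, $\ln I_s$ is interpolated linearly in $a_1$. The limits of Ref.~\cite{EP25} are converted from fields to degrees of freedom.}
\label{tab:results}
\begin{tabular}{l|ccc|cccc}
\hline
 & $\mu_1/M_\odot$ & $a_1$ & $\tau$/Gyr & spin 0 & spin 1/2 & spin 1 & spin 2\\
\hline
\multicolumn{8}{l}{\it This work, independent of the birth mass}\\
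Baseline & 7.8 & 0.80 & 1.5 & $1.2\times10^{60}$ & $6.5\times10^{59}$ & $2.3\times10^{59}$ & $3.8\times10^{58}$\\
Donor born below $1.9\,M_\odot$ & 7.8 & 0.80 & 3.0 & $6.0\times10^{59}$ & $3.2\times10^{59}$ & $1.1\times10^{59}$ & $1.9\times10^{58}$\\
Thick disk, $\epsilon=1$ & 7.64 & 0.74 & 1.5 & $2.2\times10^{60}$ & $1.0\times10^{60}$ & $3.8\times10^{59}$ & $7.7\times10^{58}$\\
$M_0=12\,M_\odot$ \cite{Shahbaz} & 10.8 & 0.84 & 1.5 & $2.0\times10^{60}$ & $1.2\times10^{60}$ & $3.9\times10^{59}$ & $5.5\times10^{58}$\\
$a_0=0.87$ & 7.78 & 0.70 & 1.5 & $3.6\times10^{60}$ & $1.6\times10^{60}$ & $6.0\times10^{59}$ & $1.4\times10^{59}$\\
\hline
\multicolumn{8}{l}{\it Earlier limits, independent of the birth mass}\\
X-ray binary mass loss \cite{EP} & & & & \multicolumn{4}{c}{$\sim10^{68}$}\\
Torsion balance \cite{EP25} & & & & $1.1\times10^{62}$ & $7.2\times10^{61}$ & $1.8\times10^{61}$ & --\\
\hline
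\multicolumn{8}{l}{\it Earlier limit, dependent on the birth mass}\\
Lifetime \cite{EP}, from Eq.~(\ref{eq:life}) & & & & $5.6\times10^{58}$ & $1.0\times10^{59}$ & $2.5\times10^{59}$ & $2.2\times10^{60}$\\
\hline
\end{tabular}
\end{table*}

\subsection{Combination with lifetime constraints}

The spin-down constraint is weakest for scalars, and the lifetime constraint is weakest for spin 2. It is therefore useful to combine them under the assumptions of Ref.~\cite{EP}. For a slowly rotating BH, the lifetime criterion is $3F(0)\,t\le M^3$. With $M=4.8\,M_\odot$, $t=11.6$ Gyr and the first row of Table~\ref{tab:page}, it reads
\begin{equation}\label{eq:life}
\begin{split}
&\frac{N_0}{5.6\times10^{58}}+\frac{N_{1/2}}{1.0\times10^{59}}\\
&\qquad+\frac{N_1}{2.5\times10^{59}}+\frac{N_2}{2.2\times10^{60}}\le1,
\end{split}
\end{equation}
which reproduces Eq.~(\ref{eq:old}) to within 15\%. The age used here follows from an assumed formation redshift and is not measured. However, the BH of about $4.5\,M_\odot$ recently found in the roughly 12 Gyr old cluster $\omega$ Centauri \cite{Whitaker} has a similar value of $M^3/t$.

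Adding Eqs.~(\ref{eq:result}) and (\ref{eq:life}) gives
\begin{equation}
1.87N_0+1.15N_{1/2}+0.83N_1+2.68N_2\le2\times10^{59},
\end{equation}
and hence, for any mixture,
\begin{equation}\label{eq:combined}
N\le2.4\times10^{59}.
\end{equation}
This is ten times stronger than the corresponding limit of Ref.~\cite{EP}.

\subsection{Caveats to spin-down constraints}

Eq.~(\ref{eq:main}) follows from the evolution equations alone, but its application rests on the following inputs.

\begin{enumerate}
\item {\it The measured spin.} This is the dominant uncertainty. Reflection spins depend on models of the disk and corona, and their systematic errors are debated \cite{Zdziarski}. Lowering $a_0$ to $0.87$ weakens the limits by factors of 2.5 to 4 (Table~\ref{tab:results}). For $a_0\lesssim0.78$, $a_1$ would fall below the zero of $h_0$, and there would be no limit on scalars. Since these systematics are not quantified, we attach no confidence level to Eq.~(\ref{eq:result}).

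\item {\it The accretion flow and the BH mass.} Allowing all the gas to fall from the marginally bound orbit without radiating weakens the limits by about a factor of two or less. So does adopting the older mass determination of $12\,M_\odot$ \cite{Shahbaz}.

\item {\it The dark sector masses.} The quanta that carry away the angular momentum have energies of order $0.3/M\simeq4\times10^{-12}$ eV and above. The massless coefficients therefore apply to masses well below $10^{-12}$ eV. We derive no limit for heavier sectors.

\item {\it The dark sector interactions.} Like the lifetime constraint, ours assumes fields that are effectively free at the scale of the horizon. Strongly coupled sectors can radiate much less \cite{FRW,FW}, and for them torsion balances remain the relevant probe.
\end{enumerate}

The semiclassical treatment itself is well controlled. Corrections to the geometry are of relative order $N/M^2$, which is about $10^{-18}$ at our limit. They would become important only for $N$ far above the torsion-balance limits.

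\section{Discussion and Conclusions}\label{sec:concl}

We have shown that the spin of an old BH constrains a large dark sector regardless of the mass with which the BH was born. The central result is Eq.~(\ref{eq:main}), a sharp upper limit on the age of a rapidly rotating, evaporating BH. It requires only the present mass and spin and a bound on the total accreted energy, and it holds for any accretion history.

For V404 Cygni, it gives $N\le3.8\times10^{58}$ for spin 2, which was previously the least constrained case, with $N<2.5\times10^{60}$. For an arbitrary mixture of spins 0, 1/2, 1 and 2 it gives $N\le1.2\times10^{60}$. For each of these spins, Eq.~(\ref{eq:result}) is, to our knowledge, the strongest observational limit on massless dark degrees of freedom that does not depend on an assumed birth mass. For scalars and fermions, the lifetime constraint remains numerically stronger if its assumption is granted. In that case the two constraints together lower the limit on an arbitrary mixture to $2.4\times10^{59}$.

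Better spin measurements would translate directly into better limits through Eq.~(\ref{eq:units}). With all other inputs unchanged, a secure lower limit $a_0\ge0.98$ would give $a_1>0.9$, and thus $N<4\times10^{59}$ for any mixture and $N<10^{58}$ for spin 2.

\end{document}
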